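\documentclass[]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\newenvironment{proof}{\noindent{\em Proof:}}{\hspace*{5mm}$\Box$\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Density thresholds for common faces in cube packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagarias--Shor problem on common faces in cube tilings is studied for
Keller packings of $\R^n$, a class which contains all tilings by translates of
the unit cube and all $2\Z^n$-periodic packings. Three thresholds are
determined. Density greater than $1/2$ forces two cubes to share a complete
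face, and density $1/2$ does not. Any fixed density greater than $3/4$ forces a
common face of dimension linear in $n$, while density $3/4$ does not force
dimension three. As the density tends to one, the fraction of $n$ which is
forced in high dimension tends to $1/2$. The bounds come from a Kronecker inner
product over a field of rational functions, and the matching packings come from
quaternary codes.
\end{abstract}

\section{Introduction}

In \cite{Kel} Keller conjectured that any tiling of $\R^n$ by translates of the
unit cube contains two cubes with a complete facet in common. This is true for
$n\leq 7$, by Perron \cite{Per} and Brakensiek, Heule, Mackey and Narv\'aez
\cite{BHMN}, and false for $n\geq 8$, by Lagarias and Shor \cite{LS92} and
Mackey \cite{Mac}. In \cite{LS92} it is proposed to find the largest $K_n$ such
that every tiling has two cubes with a common face of dimension at least $K_n$.
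In \cite{LS94} codes over $\Z_4$ are used to prove $K_n\leq n-\sqrt n/3$.

Keller also showed that any two translation vectors of a tiling differ by a
nonzero integer in some coordinate. Families of cubes with this property are
called \emph{Keller packings}, see \cite{Prz}. They include all
$2\Z^n$-periodic packings, and their translation sets are exactly the frequency
sets of orthogonal systems of exponentials on the cube \cite{IP}. To find the
densest half-integral $2\Z^n$-periodic packing without common facets is the
Keller maximum clique problem \cite{CS,Deb}. Concerning faces of lower
dimension, the index identities of Kisielewicz and Przes{\l}awski \cite{KP}
show that each cube of a $2\Z^n$-periodic tiling shares a face of odd
codimension with another cube. That argument needs the whole space to be
covered. As far as we know, no constant density less than one was known to
force even a common vertex.

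In this paper we study the density form of the problem of Lagarias and Shor:
which common faces must occur in a Keller packing of density $\eta$? We prove
that there is always a common face if $\eta>1/2$, and that for $\eta>3/4$ there
is one of dimension at least
\begin{equation}\label{eq:main}
 \frac{4\eta-3}{4\eta-2}\,(n-1).
\end{equation}
Both constants $1/2$ and $3/4$ are best possible. So is the limit $1/2$ of the
coefficient in (\ref{eq:main}) as $\eta\to1$, because no fixed $\eta<1$ forces
a dimension greater than $n/2+O(\sqrt n)$.

The paper is organized as follows. Section~\ref{sec:constr} translates the
problem into the language of codes and gives the constructions. In
Section~\ref{sec:kron} we represent a code by orthogonal vectors and study the
linear relations which appear when a coordinate is deleted. In
Section~\ref{sec:bounds} we deduce the upper bounds and collect the results in
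Theorem~\ref{theo:summary}. Section~\ref{sec:concl} states what remains open.

\section{Constructions of cube codes}\label{sec:constr}

\subsection{Cube codes}

Let $n\geq 2$ and $[n]=\{1,\ldots,n\}$. We identify the family of cubes
$t+[0,1]^n$, $t\in T$, with the set $T\subset\R^n$. So $T$ is a \emph{Keller
packing} if for all distinct $t,t'\in T$ there is an $i$ with
$t_i-t'_i\in\Z\setminus\{0\}$. Its (upper) \emph{density} is
$$
 \limsup_{N\to\infty}\frac{|T\cap[-N,N)^n|}{(2N)^n}.
$$
Two cubes have a \emph{common face of dimension $k$} if their intersection is a
$k$-dimensional face of both. Equivalently, $t-t'\in\{0,\pm1\}^n$ and exactly
$k$ of its coordinates are zero. For $-1\leq k\leq n-1$, let $\rho(n,k)$ be the
supremum of the densities of the Keller packings of $\R^n$ with no common face
of dimension greater than $k$. The value $k=-1$ means that there are no common
faces at all.

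A \emph{word} is a vector $w\in[0,2)^n$. We write $w=a(w)+b(w)$, where
$a(w)\in[0,1)^n$ and $b(w)\in\{0,1\}^n$. Two words $w,u$ are
\emph{complementary at $i$} if $|w_i-u_i|=1$, that is, if $a_i(w)=a_i(u)$ and
$b_i(w)\neq b_i(u)$. A \emph{cube code} of length $n$ is a set of words any two
of which are complementary at some coordinate. Two distinct words are
\emph{parallel} if $a(w)=a(u)$, and then their \emph{distance} $d(w,u)$ is the
Hamming distance between $b(w)$ and $b(u)$. A \emph{class} of a code is the set
of its words with a given value of $a(w)$. A word is \emph{even} or \emph{odd}
according to the Hamming weight of $b(w)$.

Let $M(n,d)$ be the maximum size of a cube code of length $n$ in which any two
parallel words are at distance at least $d$. For $d=n+1$ there must be no
parallel words.

\begin{lemm}\label{lemm:reduction}
For $-1\leq k\leq n-1$ we have $\rho(n,k)=2^{-n}M(n,n-k)$.
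\end{lemm}

\begin{proof}
If $X$ is a cube code, then $X+2\Z^n$ is a Keller packing. Its cubes do not
overlap, so $|X|\leq 2^n$, and its density is $2^{-n}|X|$. Two of its cubes
with a common face of dimension $l$ come from parallel words at distance $n-l$.
Hence $\rho(n,k)\geq 2^{-n}M(n,n-k)$.

Conversely, let $T$ be a Keller packing and $z\in\R^n$. The set
$(T-z)\cap[0,2)^n$ is a cube code, and parallel words at distance $d$ give two
cubes with a common face of dimension $n-d$. So, if there is no common face of
dimension greater than $k$, every translate of $[0,2)^n$ contains at most
$M(n,n-k)$ points of $T$. This gives the opposite inequality.
\end{proof}

\subsection{The circulant construction}

In the constructions all the coordinates are multiples of $1/2$, so the doubled
words are vectors over $\Z_4$. For $a,b\in\Z_2^m$, read as vectors of zeroes
and ones, let $[a,b]$ denote the word $a/2+b$. Let $|a|$ be the Hamming weight
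of $a$ and $\one$ the all ones vector. We assume $m\geq2$ and take the
subscripts modulo $m$. For $a,f,g,h\in\Z_2^m$ put
$$
 F_f(a)=[\,a,(a_{i-1}+f_i)_i\,],\qquad B_g(a)=[\,a,(a_{i+1}+g_i)_i\,],
$$
$$
 Q_h(a)=\sum_{i=1}^m a_ia_{i+1}+(\one+h)\cdot a\ \in\Z_2 .
$$

\begin{defi}[Circulant Construction]
Given $f,g\in\Z_2^m$ with $|f+g|$ odd and $c\in\Z_2$, we define
$$
 \CC(f,g,c)=\{F_f(a),\,B_g(a)\;:\;a\in\Z_2^m,\ Q_{f+g}(a)=c\}.
$$
\end{defi}

The idea of building a tiling from a circulant matrix and its transpose is due
to Lagarias and Shor \cite{LS94}. We give a proof because we need all the
choices of $f$, $g$ and $c$, and both parities of $m$.

\begin{prop}\label{prop:circ}
The set $\CC(f,g,c)$ is a cube code of length $m$ and size $2^m$. Each of its
classes has two words, and for every $d$ there are at most $2\binom md$ classes
whose two words are at distance $d$.
\end{prop}

\begin{proof}
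Let $h=f+g$. We have $Q_h(a+\one)=Q_h(a)+|h|=Q_h(a)+1$. So the set
$S=\{a:Q_h(a)=c\}$ contains exactly one vector of each pair $\{a,a+\one\}$, and
$|S|=2^{m-1}$.

Let $a,a'\in S$ be distinct. The vector $a+a'$ is not constant, so it has a
zero which is cyclically preceded by a one. At that coordinate $F_f(a)$ and
$F_f(a')$ are complementary. A zero followed by a one does the same for
$B_g(a)$ and $B_g(a')$.

Now let $a,a'\in S$ be arbitrary. Since
$\sum_i a_ia'_{i+1}=\sum_i a'_ia_{i-1}$, we obtain in $\Z_2$
$$
 \sum_{i=1}^m(1+a_i+a'_i)(a_{i-1}+a'_{i+1}+h_i)=|h|+Q_h(a)+Q_h(a')=1 .
$$
Some term of the sum is equal to one, and at that coordinate $F_f(a)$ and
$B_g(a')$ are complementary. Hence we have a cube code of size $2^m$, with
classes $\{F_f(a),B_g(a)\}$, $a\in S$.

The distance in such a class is the weight of $(a_{i-1}+a_{i+1}+h_i)_i$. The
kernel of the linear map $a\mapsto(a_{i-1}+a_{i+1})_i$ has at most four
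elements and contains $\one$. Therefore each fibre of this map has at most two
elements in $S$, which proves the last assertion.
\end{proof}

\begin{prop}\label{prop:ends}
We have $M(n,n+1)\geq 2^{n-1}$ and, for $n/2\leq k\leq n-1$,
$$
 M(n,n-k)\geq 2^n\left(1-2e^{-(2k-n)^2/(2n)}\right).
$$
\end{prop}

\begin{proof}
Take a code from Proposition~\ref{prop:circ} with $m=n$. For the first bound,
delete one word from every class. For the second, delete one word from each
class with distance less than $n-k$. The number of these classes is at most
$2\sum_{d<n-k}\binom nd\leq 2^{n+1}e^{-(2k-n)^2/(2n)}$, by Hoeffding's
inequality.
\end{proof}

\subsection{The extended circulant construction}

We call two words \emph{twins} if they are parallel and at distance one. We now
join four circulant codes in such a way that half of the words come in twins,
while each of the remaining words has an almost antipodal partner.

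\begin{defi}[Extended Circulant Construction]
Let $n\geq 4$ and $m=n-2$. Fix $h\in\Z_2^m$ of odd weight and $e\in\Z_2^m$ of
weight $2\lfloor m/2\rfloor$. We define
$$
 \EE=\{(w\,|\,y,z)\;:\;y,z\in\{0,1\},\ w\in\CC(ye,\,h+ze,\,y)\}.
$$
\end{defi}

\begin{prop}\label{prop:ext}
For $n\geq4$ there is a cube code of length $n$ and size $3\cdot2^{n-2}$ in
which all parallel words are at distance $n-1$ if $n$ is even, and at distance
$n-2$ if $n$ is odd.
\end{prop}

\begin{proof}
The weight of $h+(y+z)e$ is odd, so the four circulant codes are defined, and
$\EE$ is a cube code by Proposition~\ref{prop:circ}.

Fix $a\in\Z_2^m$ and let $q=Q_h(a)$. The vector $a$ contributes words ending in
$(y,z)$ if and only if $q+(y+z)(e\cdot a)=y$. If $e\cdot a=0$, this condition
is $y=q$ and the words are
$$
 (F_{qe}(a)\,|\,q,0),\quad (F_{qe}(a)\,|\,q,1),\quad
 (B_{h}(a)\,|\,q,0),\quad (B_{h+e}(a)\,|\,q,1).
$$
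If $e\cdot a=1$, the condition is $z=q$ and the words are
$$
 (B_{h+qe}(a)\,|\,0,q),\quad (B_{h+qe}(a)\,|\,1,q),\quad
 (F_{0}(a)\,|\,0,q),\quad (F_{e}(a)\,|\,1,q).
$$
In each list the first two words are twins, and the last two are parallel at
distance $|e|+1$.

Suppose that two twins of a cube code differ at the coordinate $l$. No other
word is complementary at $l$ to both of them, so each other word is
complementary to them at a coordinate different from $l$. Hence we can replace
the twins by a single word, with an arbitrary entry at $l$ and the same entries
elsewhere, and still have a cube code.

We do this with the entry $1/2$ for the first two words of each list, one list
after another. There remain $3\cdot2^m$ words. Words coming from different
vectors $a$ are not parallel, and the new word of a list is not parallel to the
other two. So all parallel words are at distance $|e|+1$, which is $n-1$ for
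even $n$ and $n-2$ for odd $n$.
\end{proof}

For $n=4$ we obtain twelve words without twins, like the block $S_0$ used in
\cite{LS92}.

\section{Relations in a cube code}\label{sec:kron}

From now on $X$ is an arbitrary cube code of length $n\geq2$. Its coordinates
need not be multiples of $1/2$.

\subsection{The Kronecker inner product}

For each $i\in[n]$ and each value $\alpha$ taken by $a_i$ on $X$, let
$t_{i,\alpha}$ be an indeterminate. Let $L$ be the field of real rational
functions in all of them, and let $K\subset L$ be the field of real rational
functions in their squares. We consider the following functions on $X$:
$$
 \varepsilon_i(w)=(-1)^{b_i(w)},\qquad t_i(w)=t_{i,a_i(w)},\qquad
 x_i=\varepsilon_it_i^2 .
$$
Functions on $X$ are multiplied pointwise. An \emph{$i$-function} is a function
$X\to K$ whose value at $w$ depends only on $a_i(w)$. For example, $t_i^2$ and
$t_i^{-2}$ are $i$-functions.

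For $I\subset[n]$ let $V_I=\bigotimes_{i\in I}K^2$, with $V_\emptyset=K$. We
endow it with the nondegenerate symmetric bilinear form whose matrix is the
Kronecker power of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In another basis
this is the Kronecker power of $\mathrm{diag}(1,-1)$, which over $\Z_4$ is
called the \emph{Kronecker inner product} in \cite{PRS}. To each word we attach
the vector $v_I(w)=\bigotimes_{i\in I}(1,x_i(w))$. Then
\begin{equation}\label{eq:product}
 \ip{v_I(w)}{v_I(u)}=\prod_{i\in I}\bigl(x_i(w)+x_i(u)\bigr),
\end{equation}
and this is zero exactly when $w$ and $u$ are complementary at some $i\in I$.
Representations by orthogonal product vectors are standard, see for instance
\cite{AL}. What matters below is that the entries are generic and that the form
is isotropic.

\begin{lemm}\label{lemm:nondeg}
For every $I\subset[n]$, the restriction of the form to the span of the vectors
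$v_I(w)$, $w\in X$, is nondegenerate.
\end{lemm}

\begin{proof}
Let $v_I(w_1),\ldots,v_I(w_p)$ be a basis of the span. Some $p\times p$ minor
of these vectors is a nonzero polynomial in the variables $t_{i,\alpha}^2$. So
we can substitute complex numbers of modulus one for these variables and keep
the vectors linearly independent. After the substitution, the Hermitian product
of $v_I(w)$ and $v_I(u)$ is
$$
 \prod_{i\in I}\left(1+\frac{x_i(w)}{x_i(u)}\right)
 =\frac{\ip{v_I(w)}{v_I(u)}}{\prod_{i\in I}x_i(u)} .
$$
The Hermitian Gram matrix of independent vectors is nonsingular, and it differs
from the substituted matrix $(\ip{v_I(w_k)}{v_I(w_l)})_{k,l}$ only by a scaling
of the columns. Hence the determinant of the latter matrix is nonzero in $K$.
\end{proof}

\subsection{Deleting one and two coordinates}

For $i\in[n]$ we define the space of relations
$$
 U_i=\Bigl\{c\in K^X\;:\;\sum_{w\in X}c(w)\,v_{[n]\setminus\{i\}}(w)=0\Bigr\}.
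$$
Since $\dim V_{[n]\setminus\{i\}}=2^{n-1}$, we have
\begin{equation}\label{eq:dim}
 \dim U_i\geq|X|-2^{n-1}.
\end{equation}
For $j\neq i$ let
$$
 U_{ij}=\{c\in U_i:\varepsilon_jc\in U_i\},\qquad
 \kappa_{ij}=\dim U_i-\dim U_{ij}.
$$
Note that $\varepsilon_jU_{ij}=U_{ij}$, because $\varepsilon_j^2=1$.

\begin{lemm}\label{lemm:split}
If $c\in U_i$ and $\psi$ is an $i$-function, then $\psi c\in U_i$.
\end{lemm}

\begin{proof}
Let $I=[n]\setminus\{i\}$ and
$y_\alpha=\sum_{w:\,a_i(w)=\alpha}c(w)v_I(w)$. We know that
$\sum_\alpha y_\alpha=0$, and it is enough to see that every $y_\alpha$ is
zero.

Take $u\in X$. A word $w$ with $a_i(w)\neq a_i(u)$ is complementary to $u$ at a
coordinate in $I$. So, by (\ref{eq:product}), $\ip{y_\alpha}{v_I(u)}=0$ for all
$\alpha\neq a_i(u)$. As the sum of the $y_\alpha$ is zero, this also holds for
$\alpha=a_i(u)$. Thus each $y_\alpha$ is orthogonal to all the vectors
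$v_I(u)$, and Lemma~\ref{lemm:nondeg} gives $y_\alpha=0$.
\end{proof}

The next proposition is the main step towards the threshold $3/4$.

\begin{prop}\label{prop:pair}
For all $i\neq j$ we have $\kappa_{ij}+\kappa_{ji}\leq2^{n-1}$.
\end{prop}

\begin{proof}
Let $I=[n]\setminus\{i,j\}$ and, for $c\in K^X$, let
$R(c)=\sum_w c(w)v_I(w)\in V_I$. Then
\begin{equation}\label{eq:R}
 c\in U_i\iff R(c)=R(x_jc)=0,
\end{equation}
and the same is true with $i$ and $j$ interchanged.

Let $D\subset V_I$ be the span of the vectors $R(\varphi pc)$, where
$c\in U_i$, $p\in\{1,x_j\}$ and $\varphi$ is a $j$-function. By (\ref{eq:R}),
the linear map
$$
 c\longmapsto\bigl(R(\varepsilon_jc),\,R(x_j\varepsilon_jc)\bigr)
 =\bigl(R(t_j^{-2}x_jc),\,R(t_j^2c)\bigr)
$$
from $U_i$ to $D\times D$ has kernel $U_{ij}$. Hence
$\kappa_{ij}\leq2\dim D$. In the same way $\kappa_{ji}\leq 2\dim D'$, where
$D'$ is the span of the vectors $R(\psi p'c')$ with $c'\in U_j$,
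$p'\in\{1,x_i\}$ and $\psi$ an $i$-function.

We claim that $D$ and $D'$ are orthogonal. For all $w,u\in X$,
$$
 \bigl(\varphi(w)-\varphi(u)\bigr)\bigl(\psi(u)-\psi(w)\bigr)
 \ip{v_I(w)}{v_I(u)}=0 .
$$
Indeed, the first factor vanishes if the words are equal or complementary at
$j$, the second if they are complementary at $i$, and the third in all the
other cases. Multiplying by $p(w)c(w)p'(u)c'(u)$ and adding over $w$ and $u$,
we obtain
\begin{equation*}
\begin{split}
 0={}&\ip{R(\varphi pc)}{R(\psi p'c')}-\ip{R(\varphi\psi pc)}{R(p'c')}\\
   &-\ip{R(pc)}{R(\varphi\psi p'c')}+\ip{R(\psi pc)}{R(\varphi p'c')}.
\end{split}
\end{equation*}
From (\ref{eq:R}) we have $R(p'c')=R(pc)=0$. By Lemma~\ref{lemm:split},
$\psi c\in U_i$, so $R(\psi pc)=0$ too. Only the first term is left, and the
claim follows.

The form on $V_I$ is nondegenerate, so $\dim D+\dim D'\leq2^{n-2}$.
\end{proof}

\section{Upper bounds}\label{sec:bounds}

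We are going to pass from relations over $K$ to real vectors by taking leading
terms. This separates the classes of $X$. It is the mechanism behind Springer's
theorem on quadratic forms over valued fields \cite{Spr}. Anisotropy over a
field of generic parameters has been used in combinatorics by Papadakis and
Petrotou \cite{PP}. We prove everything that we need.

Fix a lexicographic order on the Laurent monomials in the $t_{i,\alpha}$. The
leading term of a nonzero element of $L$ is the quotient of the leading terms
of its numerator and its denominator. Let $\OO\subset L$ be the ring formed by
zero and the elements with leading monomial at most $1$. For $z\in\OO$, let
$\bar z$ be the leading coefficient of $z$ if its leading monomial is $1$, and
let $\bar z=0$ otherwise. The map $z\mapsto\bar z$ is a homomorphism of real
algebras $\OO\to\R$, and we apply it to vectors coordinatewise.

Fix $i\in[n]$ and put $\theta=t_i^{-2}\,t_1t_2\cdots t_n\in L^X$. For a
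subspace $U\subset K^X$, let $\widetilde U$ be the $L$-span of $\theta U$ and
define the real subspace
$$
 \overline U=\{\bar z:z\in\widetilde U\cap\OO^X\}\subset\R^X .
$$
Clearly $U\subset U'$ implies $\overline U\subset\overline{U'}$, and
$\varepsilon_jU=U$ implies $\varepsilon_j\overline U=\overline U$.

\begin{lemm}\label{lemm:leading}
We have $\dim_\R\overline U=\dim_KU$, and $\overline U$ has a basis in which
each vector is supported on a single class of $X$.
\end{lemm}

\begin{proof}
Write a basis of $U$ as the rows of a matrix and multiply each column $w$ by
$\theta(w)$. Among the nonzero maximal minors of the new matrix choose one with
the largest leading monomial, and let $J\subset X$ be its set of columns. The
space $U$ has a basis $c_u$, $u\in J$, which restricts to the identity matrix
on $J$. The vectors $z_u=\theta c_u/\theta(u)$ form the basis of $\widetilde U$
with the same property. By Cramer's rule each entry of $z_u$ is, up to sign, a
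maximal minor divided by the chosen one, or zero. So $z_u\in\OO^X$.

Every $z\in\widetilde U\cap\OO^X$ is equal to $\sum_{u\in J}z(u)z_u$. Hence the
vectors $\bar z_u$ span $\overline U$, and their restrictions to $J$ show that
they are independent.

Suppose that $w$ is not in the class of $u$. Then some variable has an odd
exponent in the monomial $\theta(w)/\theta(u)$. On the other hand, the leading
monomial of a nonzero element of $K$ has only even exponents. So
$z_u(w)=c_u(w)\theta(w)/\theta(u)$ cannot have leading monomial $1$, and
$\bar z_u(w)=0$.
\end{proof}

For $z\in\R^X$ we denote by $z^+$ and $z^-$ its restrictions to the even and to
the odd words. A dot stands for the Euclidean inner product.

\begin{lemm}\label{lemm:isotropic}
For all $z,z'\in\overline{U_i}$ we have $z^+\cdot z'^+=z^-\cdot z'^-$.
\end{lemm}

\begin{proof}
For $c\in U_i$, writing the $i$-th tensor factor last, let
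$$
 y(c)=\sum_{w\in X}\frac{c(w)}{x_i(w)}\,v_{[n]}(w)
     =\sum_{w\in X}c(w)\,v_{[n]\setminus\{i\}}(w)\otimes(x_i(w)^{-1},1).
$$
By the definition of $U_i$, this vector belongs to
$V_{[n]\setminus\{i\}}\otimes(1,0)$. Since $(1,0)$ is isotropic,
$\ip{y(c)}{y(c')}=0$ for all $c,c'\in U_i$.

The vectors $v_{[n]}(w)$ are pairwise orthogonal, because $X$ is a cube code.
Put $\sigma=\varepsilon_1\cdots\varepsilon_n$. Then
$x_i^{-2}x_1\cdots x_n=\sigma\theta^2$, and (\ref{eq:product}) gives
$$
 0=\ip{y(c)}{y(c')}=2^n\sum_{w\in X}\sigma(w)\,(\theta c)(w)\,(\theta c')(w).
$$
So $\sum_w\sigma(w)z(w)z'(w)=0$ for all $z,z'\in\widetilde U_i$, and therefore
also for all $z,z'\in\overline{U_i}$. Finally, $\sigma$ is $1$ on the even
words and $-1$ on the odd words.
\end{proof}

\begin{theo}\label{theo:bound}
Let $X$ be a cube code of length $n\geq2$ and size $2^{n-1}+r$, where $r>0$.
Then:
\begin{description}
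\item[(i)] $X$ contains $r$ disjoint pairs of parallel words at odd distance;
\item[(ii)] $X$ contains two parallel words at an odd distance $d$ such that
$$
 (d-1)\,r\leq(n-1)\,2^{n-2}.
$$
\end{description}
\end{theo}

\begin{proof}
By Proposition~\ref{prop:pair}, the sum of $\kappa_{ij}$ over all ordered pairs
$i\neq j$ is at most $\binom n2 2^{n-1}$. So we can fix $i$ with
\begin{equation}\label{eq:choice}
 \sum_{j\neq i}\kappa_{ij}\leq(n-1)2^{n-2}.
\end{equation}
We use this $i$ in the definition of $\theta$ and put $W=\overline{U_i}$. From
(\ref{eq:dim}) and Lemma~\ref{lemm:leading}, $\dim W\geq r$, and $W$ is the
direct sum of its subspaces $W_C$ of vectors supported on the classes $C$.

By Lemma~\ref{lemm:isotropic}, $z^+$ and $z^-$ have the same norm for every
$z\in W$, so the maps $z\mapsto z^+$ and $z\mapsto z^-$ are injective on $W$.
Hence $C$ contains at least $\dim W_C$ even words and at least $\dim W_C$ odd
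words. Pairing them in each class we obtain \emph{(i)}.

For a subspace $Z\subset W$, let $P_Z$ be the matrix of the orthogonal
projection of $\R^X$ onto $Z$. If $z_1,\ldots,z_p$ is an orthonormal basis of
$Z$, then $P_Z(w,u)=\sum_kz_k(w)z_k(u)$, and Lemma~\ref{lemm:isotropic} gives
$z_k^+\cdot z_l^+=z_k^-\cdot z_l^-=\delta_{kl}/2$. Therefore
\begin{equation}\label{eq:mass}
 4\sum_{w\text{ even},\ u\text{ odd}}P_Z(w,u)^2
 =4\sum_{k,l}(z_k^+\cdot z_l^+)(z_k^-\cdot z_l^-)=\dim Z .
\end{equation}
Give each pair formed by an even word $w$ and an odd word $u$ the weight
$\mu(w,u)=4P_W(w,u)^2$. By (\ref{eq:mass}) the total weight is $\dim W\geq r$.
Since $W$ is the sum of the spaces $W_C$, only parallel pairs have positive
weight.

Let $j\neq i$ and $Y=\overline{U_{ij}}$, and let $Z$ be the orthogonal
complement of $Y$ in $W$. By Lemma~\ref{lemm:leading}, $\dim Z=\kappa_{ij}$.
Multiplication by $\varepsilon_j$ is an isometry of $\R^X$ which preserves $Y$,
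so it commutes with $P_Y$. This means that $P_Y(w,u)=0$ whenever
$b_j(w)\neq b_j(u)$. As $P_W=P_Y+P_Z$, we have $P_W(w,u)=P_Z(w,u)$ for these
pairs, and (\ref{eq:mass}) gives
$$
 \sum_{b_j(w)\neq b_j(u)}\mu(w,u)\leq\kappa_{ij}.
$$
Adding over $j\neq i$ and using (\ref{eq:choice}), we obtain
$$
 \sum_{\mu(w,u)>0}\mu(w,u)\bigl(d(w,u)-1\bigr)\leq(n-1)2^{n-2}.
$$
So a pair of smallest distance among those of positive weight satisfies
\emph{(ii)}.
\end{proof}

Note that \emph{(i)} is tight for all $n\geq 2$ and $0<r\leq2^{n-1}$. Indeed,
in a code from Proposition~\ref{prop:circ} we can keep both words of $r$
classes and one word of each of the others.

Returning to packings, we can now state all the results together.

\begin{theo}\label{theo:summary}
For $n\geq2$, the function $\rho(n,k)$ has the following properties:
\begin{enumerate}
\item $\rho(n,-1)=1/2$;
\item $\displaystyle\rho(n,k)\leq\frac34+\frac{k}{4(n-1-k)}$ for
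      $0\leq k\leq n-2$;
\item $\rho(n,k)\geq3/4$ for $n\geq4$ and $k\geq2$, and also for $k=1$ if
      $n\geq4$ is even;
\item $\rho(n,k)\geq1-2e^{-(2k-n)^2/(2n)}$ for $k\geq n/2$.
\end{enumerate}
Consequently, as $n\to\infty$, we have $\rho(n,k)\to3/4$ whenever
$2\leq k=o(n)$. For a fixed $0<\gamma<1$, the density
$\rho(n,\lfloor\gamma n\rfloor)$ tends to $1$ if $\gamma>1/2$ and stays bounded
away from $1$ if $\gamma<1/2$. Moreover, every Keller packing of density
$\eta>3/4$ has a common face of dimension at least $(n-1)(4\eta-3)/(4\eta-2)$.
\end{theo}

\begin{proof}
We use Lemma~\ref{lemm:reduction} throughout. Property 1 follows from
Theorem~\ref{theo:bound}\emph{(i)} and Proposition~\ref{prop:ends}. Properties
3 and 4 follow from Propositions~\ref{prop:ext} and \ref{prop:ends}. If a code
of size $2^{n-1}+r$ with $r>0$ has all its distances at least $n-k$, then
Theorem~\ref{theo:bound}\emph{(ii)} gives $r\leq(n-1)2^{n-2}/(n-1-k)$, which is
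property 2. The asymptotic statements follow from properties 2, 3 and 4.

Finally, a Keller packing of density $\eta$ has at least $\eta2^n$ points in
some translate of $[0,2)^n$. They form a cube code with $r\geq(\eta-1/2)2^n$.
Theorem~\ref{theo:bound}\emph{(ii)} gives two parallel words with
$d-1\leq(n-1)/(4\eta-2)$, and the corresponding cubes have a common face of
dimension $n-d\geq(n-1)(4\eta-3)/(4\eta-2)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Three thresholds for common faces in Keller packings have been determined. A
common face becomes unavoidable exactly above density $1/2$, a common face of
unbounded dimension exactly above density $3/4$, and a density close to one
forces asymptotically half of the dimension and no more. The upper bounds hold
for arbitrary real translations, without periodicity, and all three thresholds
are reached by half-integral $2\Z^n$-periodic packings.

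Two questions are not settled here. For $0<\gamma\leq1/2$ we only know that
$\rho(n,\lfloor\gamma n\rfloor)$ lies asymptotically between $3/4$ and
$3/4+\gamma/(4-4\gamma)$. Also, we do not determine the number $K_n$ of
Lagarias and Shor. For $k=\lfloor\gamma n\rfloor$ with $\gamma>1/2$, the
packings of Proposition~\ref{prop:ends} leave an exponentially small part of
the space uncovered, and we do not know whether there are tilings with equally
small common faces for every such $\gamma$.

\end{document}
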